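\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{notation}[subsubsection]{Notation}
\newtheorem{convention}[subsubsection]{Convention}
\newtheorem{remark}[subsubsection]{Remark}
\numberwithin{equation}{subsection}

\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
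\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cRH}{\mathcal{RH}}
\newcommand{\rH}{\mathrm H}
\newcommand{\rRH}{\mathrm{RH}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\HT}{\mathrm{HT}}
\newcommand{\Bs}{\mathbf B_s}
\newcommand{\Bdr}{\mathbf B_{\dR}}
\newcommand{\Bdrp}{\mathbf B_{\dR}^+}
\newcommand{\OBdr}{\cO\mathbf B_{\dR}}
\newcommand{\OBdrp}{\cO\mathbf B_{\dR}^+}
\newcommand{\OBht}{\cO\mathbf B_{\HT}}
\newcommand{\OLdr}{\cO\mathbf L_{\dR}}
\newcommand{\OC}{\cO C}
\newcommand{\Ki}{K_\infty}
\newcommand{\hKi}{\widehat{K_\infty}}
\newcommand{\Ht}{H_{\underline t}}
\newcommand{\uV}{\underline V}
\newcommand{\isoto}{\xrightarrow{\ \simeq\ }}

\begin{document}

\title[Simpson and Riemann--Hilbert correspondences via idempotents]{The $p$-adic Simpson and Riemann--Hilbert correspondences for imperfect residue fields, via idempotents}
\author{Claude}
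\date{Autonomous unpublished manuscript}

\begin{abstract}
Gao constructed $p$-adic Simpson and Riemann--Hilbert correspondences for Galois representations of a complete discretely valued extension $K$ of $\Qp$ whose residue field has a finite $p$-basis. He deduced that $D_{\HT}$ and $D_{\dR}$ commute with extension of $K$. We give a short proof of these theorems. After the classical almost \'etale descent of Tate and Sen, the work is done by one explicit idempotent: a limit of powers of the resolvent of a Galois element.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview and main theorems}

In this paper, CDVF means a complete discrete valuation field of mixed characteristic $(0,p)$ whose residue field has a finite $p$-basis. Such fields appear at the generic points of the special fibre of a smooth $p$-adic formal scheme, so their Galois representations are a local ingredient of relative $p$-adic Hodge theory. Gao \cite{Gao} carried the correspondences of Liu--Zhu \cite{LZ17} over to these fields. Our purpose is to give a simpler proof of his main theorem and of its application to rigidity. We state the application first.

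\begin{notation}\label{notaKL}
Let $\iota\colon K\hookrightarrow L$ be a continuous embedding of CDVFs. We extend it to algebraic closures $\overline K\hookrightarrow\overline L$. This determines a homomorphism $G_L\to G_K$ of absolute Galois groups, along which we restrict representations. An object attached to $K$ has an analogue for $L$, which we mark by a subscript $L$.
\end{notation}

\begin{theorem}[{\cite[Thm.~1.1.2]{Gao}}; cf.\ \S\ref{subsecHT} and \S\ref{subsecdR}]\label{thmrigid}
For a $p$-adic representation $V$ of $G_K$, the natural maps
\[
D_{\HT,K}(V)\otimes_KL\to D_{\HT,L}(V|_{G_L}),\qquad
D_{\dR,K}(V)\otimes_KL\to D_{\dR,L}(V|_{G_L})
\]
are isomorphisms. In particular, $V|_{G_L}$ is Hodge--Tate (resp.\ de Rham) exactly when $V$ is.
\end{theorem}

Morita \cite{Mor10} had proved the last assertion when $L$ is obtained by adjoining $p$-power roots of a lifted $p$-basis and completing.

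Let $C$ be the completion of $\overline K$, let $\Ki=K(\mu_{p^\infty})$, and let $\Gamma_K=\Gal(\Ki/K)$. The period rings $\OC$ and $\OBdr$ are recalled in \S\ref{secrings}. Put $\OLdr=(\OBdr)^{G_{\Ki}}$.

\begin{theorem}[{\cite[Thm.~1.1.6]{Gao}}; cf.\ Thm.~\ref{thmSimpson} and Thm.~\ref{thmRH}]\label{thmmain}
There are tensor functors, compatible with duals,
\begin{gather*}
\Rep_{G_K}(\Qp)\longrightarrow\Rep_{G_K}(C)\xrightarrow{\ \cH\ }\Rep_{\Gamma_K}(\hKi)\xleftarrow{\ \simeq\ }\Rep_{\Gamma_K}(\Ki),\\
\Rep_{G_K}(\Qp)\longrightarrow\Rep_{G_K}(\Bdr)\xrightarrow{\ \cRH\ }\Rep_{\Gamma_K}(\OLdr)\xleftarrow{\ \simeq\ }\Rep_{\Gamma_K}(\Ki((t))).
\end{gather*}
Here $\cH(W)=(W\otimes_C\OC)^{G_{\Ki}}$ and $\cRH(W)=(W\otimes_{\Bdr}\OBdr)^{G_{\Ki}}$. The other arrows are extensions of scalars, and the two on the right are equivalences. Write $\rH$ and $\rRH$ for the composites of $\cH$ and $\cRH$ with the inverse equivalences.
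\begin{enumerate}
\item $\cH(W)$ has a natural $\Gamma_K$-equivariant Higgs field.
\item $\cRH(W)$ has a natural $\Gamma_K$-equivariant integrable connection. Each $G_K$-stable $\Bdrp$-lattice of $W$, such as $V\otimes\Bdrp$ in $V\otimes\Bdr$, gives a filtration satisfying Griffiths transversality.
\item The four functors $\cH,\rH,\cRH,\rRH$, and the structures in (1) and (2), commute with base change along $K\hookrightarrow L$.
\end{enumerate}
\end{theorem}

The lattice in Item (2) is left implicit in the statement in \cite{Gao}; cf.\ Rem.~\ref{remlattice}.

Here is the idea of the proof. Let $\sigma$ be a standard generator, cyclotomic or Kummer, of a small open subgroup of the Galois group of the usual perfectoid tower over $K$. Put $\delta=(\sigma-1)/p^2$. On a semilinear representation, the resolvent $(1+\delta)^{-1}$ is congruent modulo $p$ to Tate's normalized trace, applied to the coordinates. Therefore
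\[
e=\lim_{k\to\infty}(1+\delta)^{-p^k}
\]
exists and is an idempotent. Its image descends the representation to the fixed field of $\sigma$. For the Kummer generators this gives $\cH$, because an invariant of $W\otimes\OC$ is just a polynomial orbit map. For the cyclotomic generator it gives the decompletion. On the kernel of $e$, every monic integral polynomial in $\delta$ is invertible, and this lifts both results from $C$ to $\Bdrp$. Finally, Thm.~\ref{thmrigid} follows by testing against $K$-linear forms $L\to K$.

\begin{remark}
We compare the argument with earlier work.
\begin{enumerate}
\item The proof in \cite{Gao} uses three decompletions, each obtained by successive approximation of cocycles: Brinon's theorem for the full tower \cite{Bri03}, a cyclotomic one following Sen, and one modulo $t^s$ following Shimizu \cite{Shi18}. It also uses the nilpotence of Brinon's operators, the eigenspace decomposition and cohomology computations of \cite{LZ17}, and base change for the cohomology of $\Gamma_K$. We use none of these. The analysis is confined to Lem.~\ref{lemTate} and Prop.~\ref{propkey}, which are proved in full. From $p$-adic Hodge theory we quote only the construction and shape of the period rings (\S\ref{secrings}) and the theorems of Ax, Tate and Sen in Prop.~\ref{propTS}. These are inputs of \cite{Gao} as well.

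\item He \cite[\S4]{He25} treats the Simpson correspondence for $K$ following Tsuji \cite{Tsu18}, starting from Brinon's theorem. Gao--Min--Wang \cite{GMW} treat $\mathbb B_{\dR}^+$-local systems in the relative case, following \cite{LZ17,DLLZ23}. General decompletion formalisms, of much wider scope than we need, are developed in \cite{BC08,DLLZ23,RC26,ALBRS}.

\item Several ideas below are borrowed. Lem.~\ref{lemTate} is Tate's estimate \cite{Tat67}, proved by a calculation with monomials of the kind found in \cite{CC98,Ked15}. Finite vectors, and the view of a semilinear action as a perturbation of the trivial one, come from Sen \cite{Sen81,Sen88}; over $\Bdrp$, finite vectors were used by Fontaine \cite{Fon04}. The operator $e$ is a Riesz projector (cf.\ \cite{Ser62}), written like Hida's ordinary projector \cite{Hid86}. Unipotence is proved by a form of Grothendieck's monodromy argument, as in \cite{Bri03,LZ17}. The exponential in Lem.~\ref{lemorbit} is the usual one of the local Simpson correspondence \cite{Fal05,Tsu18}. The formal deduction of tensor and base change compatibility is that of \cite{LZ17,Gao}. Our contribution is to let the single operator $e$ do the descent, the decompletion and both liftings, and to remove the cohomology computations.

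\item The supplementary results of \cite{Gao} on higher cohomology and Sen operators are not needed for the two theorems, and we do not reprove them.
\end{enumerate}
\end{remark}

\subsection{Structure of the paper}
\S\ref{secrings} recalls the period rings, and \S\ref{secSen} constructs the idempotents. The Simpson correspondence and Hodge--Tate rigidity are proved in \S\ref{secSimpson}, and their de Rham counterparts in \S\ref{secRH}.

\subsection{Notations and conventions}
The objects of $\Rep_{G}(R)$ are the finite free $R$-modules with a continuous semilinear action of $G$; the topologies are specified in Convention~\ref{convtop}. By \emph{Galois descent} we mean the following fact: if $F'/F$ is a finite Galois extension and $Z$ is an $F'$-vector space with a semilinear action of $\Gal(F'/F)$, then $Z=Z^{\Gal(F'/F)}\otimes_FF'$. The prime $p=2$ is allowed.

\section{Fontaine rings and Fontaine modules}\label{secrings}

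This section recalls the period rings, their topologies, and their behaviour under $K\hookrightarrow L$.

\subsection{Fontaine rings}

\begin{notation}\label{notacoord}
Let $K_0\subset K$ be the fraction field of a Cohen subring of $\cO_K$. Thus $K/K_0$ is finite, the residue fields agree, and $p$ is a uniformizer of $K_0$. Choose $t_1,\dots,t_d\in\cO_{K_0}$ lifting a $p$-basis of the residue field. Choose compatible roots $\zeta^a$ and $t_i^a$ in $\overline K$ for $a\in\Z[1/p]$, with $\zeta^{1/p^k}$ a primitive $p^k$-th root of unity. Define $\chi\colon G_K\to\Zp^\times$ and $c_i\colon G_K\to\Zp$ by
\[
g(\zeta^a)=\zeta^{\chi(g)a},\qquad g(t_i^a)=\zeta^{c_i(g)a}t_i^a .
\]
Let $\Ht\subset G_K$ be the subgroup fixing all these roots. The roots define Fontaine's uniformizer $t$ of $\Bdrp=\Bdrp(C)$ and Teichm\"uller elements $[t_i^\flat]\in W(\cO_C^\flat)$. Put $\Bs=\Bdrp/t^s$ for $s\ge1$.
\end{notation}

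\begin{defn}
Let $\theta_K\colon\cO_K\otimes_\Z W(\cO_C^\flat)\to\cO_C$ be the linear extension of Fontaine's map. To form $\OBdrp$, complete the source along $\theta_K^{-1}(p\cO_C)$, invert $p$, and complete along $\ker\theta_K$. The result is a complete local $K$-algebra with residue field $C$, so it contains $\overline K$ canonically, by Hensel's lemma. Let $\mathfrak m$ be its maximal ideal. Let $\cA$ be the $t$-adic completion of the ring $\sum_{k\ge0}t^{-k}\mathfrak m^k$, and put
\[
\OBdr=\cA[1/t],\qquad \Fil^j\OBdr=t^j\cA,\qquad \OC=\cA/t,\qquad \OBht=\bigoplus_{j\in\Z}\OC(j).
\]
Put $\cL=\cA^{G_{\Ki}}$. Then $\Ki[[t]]\subset\cL$ and $\OLdr=\cL[1/t]$.

The space $\widehat\Omega_K$ of continuous differentials of $K$ has the basis $d\log t_1,\dots,d\log t_d$. The differential $K\to\widehat\Omega_K$ extends through the above completions to a $\Bdr$-linear, $G_K$-equivariant derivation $\nabla\colon\OBdr\to\OBdr\otimes_K\widehat\Omega_K$.
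\end{defn}

\begin{prop}[{\cite[Prop.~2.9]{Bri06}}]\label{propBrinon}
$\OBdrp$ is the power series ring over $\Bdrp$ in the elements $u_i=t_i-[t_i^\flat]$, $1\le i\le d$.
\end{prop}

\begin{cor}\label{corpoly}
Put $V_i=t^{-1}\log([t_i^\flat]/t_i)$ and $\uV=(V_1,\dots,V_d)$. Then $\cA/t^s=\Bs[\uV]$ for all $s$, and
\begin{equation}\label{eqV}
g(V_i)=\chi(g)^{-1}\bigl(V_i+c_i(g)\bigr),\qquad
\nabla=-t^{-1}\sum_i\frac{\partial}{\partial V_i}\otimes d\log t_i .
\end{equation}
In particular $\cA$ has no $t$-torsion, and $\nabla$ is integrable and satisfies Griffiths transversality.
\end{cor}

\begin{proof}
A change of variables gives $\OBdrp=\Bdrp[[t\uV]]$. So $\cA$ is the completion of $A=\Bdrp[[t\uV]][\uV]$, a ring of power series in $\uV$ whose coefficients tend $t$-adically to zero. We have maps $\Bs[\uV]\to A/t^s\to\Bs[\uV]$ whose composite is the identity. The first is onto because $\mathfrak m^s\subset t^sA$. The formulas follow from the definition of $V_i$.
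\end{proof}

\begin{convention}\label{convtop}
We give $\Bs$ its usual Banach topology, $\Bs[\uV]$ the Gauss norm, and $\cA$ the inverse limit topology. By \eqref{eqV}, $G_K$ acts continuously. Every finite extension of $K_0$ maps continuously to $\cA/t^s$. Indeed, $\cO_{K_0}$ is $p$-adically formally \'etale over $\Zp[t_1,\dots,t_d]$, so it maps into $W(\cO_C^\flat)[[u_1,\dots,u_d]]$, whose image in $\cA/t^s$ is bounded.

The rings $R=\Bdrp$, $\cL$, $\Ki[[t]]$ get the topology induced from $\cA$ (cf.\ Rem.~\ref{remtop}). They are discrete valuation rings; for $\cL$ this is shown in Prop.~\ref{propRHplus}. A representation over $R[1/t]$ is continuous if it has a stable $R$-lattice on which the action is continuous. This is the usual notion for the inductive limit topology: a continuous cocycle on a compact group has bounded pole order, so the translates of any lattice span a stable lattice.
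\end{convention}

\subsection{Fontaine modules and change of base fields}\label{subsecmodules}
For $W$ in $\Rep_{G_K}(C)$, resp.\ in $\Rep_{G_K}(\Bdr)$, put
\[
D_{\HT,K}(W)=(W\otimes_C\OBht)^{G_K},\qquad\text{resp.}\qquad D_{\dR,K}(W)=(W\otimes_{\Bdr}\OBdr)^{G_K}.
\]
We call $W$ Hodge--Tate, resp.\ de Rham, if the $K$-dimension of this space is the rank of $W$. For a $p$-adic representation $V$, apply these definitions to $V\otimes C$ and $V\otimes\Bdr$. Brinon's $D_{\dR}$, defined with $\OBdrp[1/t]$, is the same space; cf.\ Rem.~\ref{remnc}.

The embedding $\iota$ preserves topological nilpotence, and hence the valuation normalized by $v(p)=1$. The definitions of the period rings and of $\nabla$ do not involve the $t_i$. So $\iota$ induces maps from the period rings of $K$ to those of $L$, compatible with $G_L\to G_K$, with $\overline K\hookrightarrow\overline L$, and with filtrations and connections. We take the same $t$ for both fields. We write $W_L$ for the representation of $G_L$ obtained from $W$ by restriction and extension of scalars.

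\section{Sen theory via idempotents}\label{secSen}

In this section we recall almost \'etale descent, prove Tate's estimate, and construct the idempotents.

\subsection{Almost \'etale descent}

\begin{prop}[Ax, Tate, Sen]\label{propTS}\leavevmode
\begin{enumerate}
\item If $K\subset K'\subset\overline K$, then $C^{G_{K'}}$ is the completion of $K'$.
\item Every $W\in\Rep_{\Ht}(C)$ has a basis fixed by $\Ht$, and $H^1_{\mathrm{cont}}(\Ht,W)=0$.
\end{enumerate}
\end{prop}

Item (1) is \cite{Ax70}. Item (2) belongs to the classical theory for perfect residue fields \cite{Tat67,Sen81}; cf.\ \cite[Thm.~1.1, Cor.~2.3]{Fon04}. Indeed, the completion of $K(t_1^{1/p^\infty},\dots,t_d^{1/p^\infty})$ is a CDVF with perfect residue field, and $\Ht$ is the absolute Galois group of its cyclotomic extension.

\subsection{Tate's estimate}

\begin{notation}\label{notatower}
We treat two towers at once. Let $n=0$ or $n=d$, and put
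\[
T^\alpha=\zeta^{\alpha_0}t_1^{\alpha_1}\cdots t_n^{\alpha_n}\qquad\text{for }\alpha=(\alpha_0,\dots,\alpha_n)\in\Z[1/p]^{n+1}.
\]
For $m\ge2$, let $F_m$ be generated over $K_0$ by the $T^\alpha$ with $\alpha\in p^{-m}\Z^{n+1}$. Let $F_\infty=\bigcup_mF_m$. Let $F\subset E$ be the completions of $F_\infty\subset KF_\infty$, and let $\Gamma=\Gal(KF_\infty/K)$. Thus
\[
(E,\Gamma)=(\hKi,\Gamma_K)\ \text{ if }n=0,\qquad (E,\Gamma)=(C^{\Ht},G_K/\Ht)\ \text{ if }n=d.
\]

Adjoining $t_1^{1/p^m},\dots,t_n^{1/p^m}$ to $K_0$ gives an extension of degree and residue degree $p^{mn}$. The $p^m$-th cyclotomic polynomial, shifted by $1$, is still Eisenstein over it. So $\cO_{F_m}$ is generated over $\cO_{K_0}$ by the above monomials, and $\Gal(F_\infty/K_0)=\Zp^n\rtimes\Zp^\times$. Restriction identifies $\Gamma$ with an open subgroup of this group. Hence for $m\gg0$ there are $\sigma_0,\dots,\sigma_n\in\Gamma$ with
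\begin{equation}\label{eqsigma}
\sigma_i(T^\alpha)=\zeta^{p^m\alpha_i}T^\alpha .
\end{equation}
\emph{We always take $m$ this large, and we omit it from the notation.} As $m\to\infty$, the $\sigma_i$ tend to $1$. The elements $\sigma_1,\dots,\sigma_n$ commute, and
\begin{equation}\label{eqconj}
\sigma_0\sigma_i\sigma_0^{-1}=\sigma_i^{\,q}\qquad(i\ge1,\ q=1+p^m).
\end{equation}
Put $\delta_i=(\sigma_i-1)/p^2$.

Choose an $F$-basis $(\omega_j)$ of $E=KF$ consisting of elements of $K$. Put $E^\circ=\bigoplus_j\cO_F\omega_j$ and $E_m^\circ=\bigoplus_j\cO_{F_m}\omega_j$. For $l\ge m$, the monomials indexed by representatives of $p^{-l}\Z^{n+1}/p^{-m}\Z^{n+1}$ generate $\cO_{F_l}$ over $\cO_{F_m}$. Their number is $[F_l:F_m]$, so they form a basis. Therefore
\begin{equation}\label{eqsum}
E^\circ=\widehat{\bigoplus_\alpha}\ E_m^\circ T^\alpha,\qquad \alpha\in\Z[1/p]^{n+1}/p^{-m}\Z^{n+1},
\end{equation}
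where the hat denotes $p$-adic completion. Let $\pi_i$ be the projector of $E=E^\circ[1/p]$ that keeps the summands with $\alpha_i\in p^{-m}\Z$ and kills the others.
\end{notation}

\begin{lemma}\label{lemTate}
The projector $\pi_i$ commutes with $\sigma_0$ and $\sigma_i$. The operator $\delta_i$ is zero on $\pi_iE$. It is bijective on $\ker\pi_i$, and its inverse there maps $E^\circ\cap\ker\pi_i$ into $pE^\circ$. In particular, $\pi_iE$ is the fixed field $E^{\sigma_i}$.
\end{lemma}

\begin{proof}
By \eqref{eqsigma}, $\sigma_0$ and $\sigma_i$ fix $E_m^\circ$ and permute the summands of \eqref{eqsum} without changing the denominator of $\alpha_i$. Also, $\sigma_i$ fixes $\pi_iE$ pointwise.

For $l>m$, let $Z_l$ be the completed sum of the summands in which $\alpha_i$ has denominator exactly $p^l$. On such a summand, $\sigma_i^{p^{l-m-1}}$ is multiplication by $\zeta^{p^{l-1}\alpha_i}$. For $i=0$ this uses $(1+p^m)^{p^{l-m-1}}\equiv1+p^{l-1}\pmod{p^l}$. The multiplier is a primitive $p$-th root of unity $\zeta'$, and $\zeta'-1$ divides $p$ in $\cO_{F_m}$. So $p(\sigma_i^{p^{l-m-1}}-1)^{-1}$ exists and preserves $Z_l$. Since $\sigma_i-1$ divides $\sigma_i^{p^{l-m-1}}-1$ in $\Z[\sigma_i]$, the same is true of $p(\sigma_i-1)^{-1}$. Now take the completed sum over $l$.
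\end{proof}

\subsection{The idempotents}

\begin{prop}\label{propkey}
Let $M\in\Rep_\Gamma(E)$. For all $m\gg0$ and $0\le i\le n$, the operator $1+\delta_i$ is invertible on $M$, and
\[
e_i=\lim_{k\to\infty}(1+\delta_i)^{-p^k}
\]
exists and is an idempotent. These idempotents have the following properties.
\begin{enumerate}
\item Every continuous additive endomorphism of $M$ that commutes with $\sigma_i$ commutes with $e_i$. In particular $e_i$ is $E^{\sigma_i}$-linear, and the $e_i,\sigma_j$ with $i,j\ge1$ all commute.
\item If $Q$ is a monic polynomial over $\cO_{K_0}$, then $Q(\delta_i)$ is bijective on $\ker e_i$.
\item Let $I=\{0\}$ or $I\subset\{1,\dots,n\}$. Put $e_I=\prod_{i\in I}e_i$ and $E_I=\bigcap_{i\in I}E^{\sigma_i}$. Then $e_IM\otimes_{E_I}E\isoto M$.
\item If $i\ge1$, then $\sigma_i$ is unipotent on $e_iM$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose a basis $b_1,\dots,b_r$ of $M$ and put $\Lambda=\bigoplus_hE^\circ b_h$. Congruences between operators are taken in the $p$-adically complete, torsion-free ring $\End_{\Zp}(\Lambda)$. Let $\sigma_i'$, $\delta_i'$, $\pi_i$ be the operators on $M$ that apply $\sigma_i$, $\delta_i$, $\pi_i$ to the coordinates. Take $m$ so large that $\sigma_ib_h-b_h\in p^3\Lambda$ and, more generally, $E^\circ\cdot(\sigma_ib_h-b_h)\subset p^3\Lambda$ for all $i,h$. This is possible because the action is continuous and $E^\circ$ is bounded. Then $\sigma_i\equiv\sigma_i'\pmod{p^3}$, so $\delta_i=\delta_i'+p\epsilon_i$ with $\epsilon_i\in\End_{\Zp}(\Lambda)$.

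\textbf{Step 1: construction, and Items (1) and (2).}
By Lem.~\ref{lemTate}, $\rho_i'=(1+\delta_i')^{-1}$ exists. It is the identity on $\pi_iM$, and it equals $(\delta_i')^{-1}(1+(\delta_i')^{-1})^{-1}$ on $\ker\pi_i$. So $\rho_i'\equiv\pi_i\pmod p$. Consequently
\[
\rho_i:=(1+\delta_i)^{-1}=(1+p\rho_i'\epsilon_i)^{-1}\rho_i'\equiv\pi_i\pmod p .
\]
Thus $\rho_i^p\equiv\rho_i^2\equiv\rho_i\pmod p$. Raising these commuting operators to the power $p^k$ gives
\[
\rho_i^{p^{k+1}}\equiv\rho_i^{2p^k}\equiv\rho_i^{p^k}\pmod{p^{k+1}}.
\]
So $e_i$ exists, is idempotent, and satisfies $e_i\equiv\rho_i\equiv\pi_i\pmod p$. Item (1) is clear from the formula for $e_i$.

If $Q$ is monic of degree $k$, then
\[
Q(\delta_i)=Q(\rho_i^{-1}-1)=\rho_i^{-k}(1+a_1\rho_i+\dots+a_k\rho_i^k)\qquad\text{with }a_j\in\cO_{K_0}.
\]
On $(1-e_i)\Lambda$ we have $\rho_i\equiv0\pmod p$, so the last factor is invertible there. This proves Item (2).

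\textbf{Step 2: Item (3).}
Put $e=e_I$ and $\pi=\prod_{i\in I}\pi_i$. These are idempotents, and $e\equiv\pi\pmod p$. The operator $g=e\pi+(1-e)(1-\pi)$ is $\equiv1\pmod p$, hence invertible, and $g\pi=e\pi=eg$. So $e$ maps $\pi M=\bigoplus_hE_Ib_h$ bijectively onto $eM$. As $e$ is $E_I$-linear, the $eb_h$ form an $E_I$-basis of $eM$. Moreover
\[
\omega_j\,eb_h=e(\omega_jb_h)\equiv\omega_jb_h\pmod{p\Lambda},
\]
so the $\omega_j\,eb_h$ form an $\cO_F$-basis of $\Lambda$. Hence the $eb_h$ form an $E$-basis of $M$.

\textbf{Step 3: Item (4).}
We first show that $\sigma_0$ preserves $e_iM$. By \eqref{eqconj}, the idempotent $e'=\sigma_0e_i\sigma_0^{-1}$ is a limit of rational functions of $\sigma_i$, so it commutes with $e_i$. Also $e'\equiv\sigma_0'\pi_i(\sigma_0')^{-1}=\pi_i\equiv e_i\pmod p$. Commuting idempotents satisfy $(e'-e_i)^3=e'-e_i$, and therefore $e'=e_i$.

On $e_i\Lambda$ we have $\rho_i\equiv1\pmod p$, hence $\sigma_i\equiv1\pmod{p^3}$. So $N=\log\sigma_i$ converges on $e_iM$, and $\sigma_i=\exp N$ there. By Item (3), $N$ is a linear endomorphism of a finite-dimensional $E^{\sigma_i}$-vector space, on which $\sigma_0$ acts semilinearly. By \eqref{eqconj}, $\sigma_0N\sigma_0^{-1}=qN$. Thus for $k\ge1$, the trace $c=\tr(N^k)\in E$ satisfies $\sigma_0(c)=q^kc$. In other words $(\delta_0-a)c=0$, where $a=(q^k-1)/p^2$ is a nonzero integer. By Lem.~\ref{lemTate}, $\delta_0-a$ is injective on both $\pi_0E$ and $\ker\pi_0$. So $\tr(N^k)=0$ for all $k\ge1$, and $N$ is nilpotent.
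\end{proof}

\subsection{Tate--Sen decompletion}
In this subsection $n=0$. Let $X$ be a Hausdorff topological $K$-vector space with a continuous linear action of $\Gamma_K$. A vector is \emph{finite} if its orbit spans a finite-dimensional $K$-vector space. Write $X_f$ for the subspace of finite vectors.

\begin{lemma}\label{lemfinite}\leavevmode
\begin{enumerate}
\item If, for some $m$, a nonzero element of the polynomial ring $K[\delta_0]$ kills $x\in X$, then $x$ is finite.
\item If $x\in X_f$, then for each $m\gg0$ there is a monic polynomial $Q$ over $\cO_{K_0}$ with $Q(\delta_0)x=0$.
\item Every vector of a continuous representation of $\Gamma_K$ over $\Ki[t]/t^s$ is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
Finite-dimensional subspaces are closed, and $\sigma_0$ topologically generates an open subgroup of $\Gamma_K$. This gives (1). For (2), regard the span of the orbit as a $K_0$-vector space. On it $\delta_0\to0$ as $m\to\infty$, so we can take the characteristic polynomial of $\delta_0$.

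For (3), fix a basis and finitely many topological generators of $\Gamma_K$. If $K'\subset\Ki$ is a large finite extension of $K$, the $K'[t]/t^s$-span of the basis contains the given vector and is stable under the generators. It is finite-dimensional, hence closed, hence stable under $\Gamma_K$.
\end{proof}

\begin{prop}\label{propdecomp}
Extension of scalars $\Rep_{\Gamma_K}(\Ki)\to\Rep_{\Gamma_K}(\hKi)$ is a tensor equivalence, with quasi-inverse $M\mapsto M_f$.
\end{prop}

\begin{proof}
Let $M\in\Rep_{\Gamma_K}(\hKi)$ have dimension $r$. The field $E^{\sigma_0}=E_m^\circ[1/p]$ is a finite extension of $K$ inside $\Ki$. By Prop.~\ref{propkey}(3), the $\sigma_0$-stable space $e_0M$ has dimension $r$ over this field and spans $M$. It lies in $M_f$ by Lem.~\ref{lemfinite}(1), so the $\Ki$-vector space $M_f$ spans $M$.

Conversely, a finite vector lies in $e_0M$ for all $m\gg0$, by Lem.~\ref{lemfinite}(2) and Prop.~\ref{propkey}(2). So any $r+1$ finite vectors are linearly dependent over $\Ki$. It follows that $M_f\otimes_{\Ki}\hKi\isoto M$. If $M=Y\otimes_{\Ki}\hKi$, then $Y\subset M_f$ by Lem.~\ref{lemfinite}(3), and the dimensions agree.
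\end{proof}

\section{$p$-adic Simpson correspondence and Hodge--Tate rigidity}\label{secSimpson}

In this section we read off $\cH(W)$ from the image of $e_1\cdots e_d$, and deduce the Hodge--Tate half of Thm.~\ref{thmrigid}.

\subsection{The Simpson correspondence}

\begin{notation}\label{notaunip}
Take $n=d$ and fix $m\gg0$. The field $K'=\Ki(t_1^{1/p^m},\dots,t_d^{1/p^m})$ is finite Galois over $\Ki$, and $\sigma_1,\dots,\sigma_d$ topologically generate $G_{K'}/\Ht$. A vector in a $\Gamma$-module is \emph{unipotent} if it is killed by a power of $\sigma_i-1$ for each $i\ge1$.
\end{notation}

\begin{lemma}\label{lemorbit}
Let $U\in\Rep_{G_K}(\Bs)$. Evaluation at $\uV=0$ is a bijection from $(U\otimes_{\Bs}\cA/t^s)^{G_{K'}}$ to the set of unipotent vectors of $U^{\Ht}$. Its inverse is
\begin{equation}\label{eqexp}
x\longmapsto\exp\Bigl(-p^{-m}\sum_{i=1}^dV_i\log\sigma_i\Bigr)x .
\end{equation}
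\end{lemma}

\begin{proof}
An element of $U\otimes\cA/t^s$ is a polynomial $f(\uV)$ with coefficients in $U$, and is determined by its values on $p^m\Z^d$. By \eqref{eqV}, $\Ht$ fixes the variables, while $\sigma_i$ translates $V_i$ by $p^m$ and fixes the others. So $f$ is invariant if and only if its coefficients lie in $U^{\Ht}$ and
\[
f(p^ma)=\sigma_1^{-a_1}\cdots\sigma_d^{-a_d}f(0)\qquad\text{for all }a\in\Z^d .
\]
High finite differences of a polynomial vanish, so this forces $f(0)$ to be unipotent. Conversely, if $x$ is unipotent, then \eqref{eqexp} is a polynomial with $f(0)=x$ that satisfies the condition.
\end{proof}

\begin{prop}\label{propH}
For $W\in\Rep_{G_K}(C)$, the natural map
\begin{equation}\label{eqcompH}
\cH(W)\otimes_{\hKi}\OC\longrightarrow W\otimes_C\OC
\end{equation}
is an isomorphism. In particular, $(\OC)^{G_{\Ki}}=\hKi$.
\end{prop}

\begin{proof}
By Prop.~\ref{propTS}, $M=W^{\Ht}$ lies in $\Rep_\Gamma(E)$ and $M\otimes_EC=W$. By Prop.~\ref{propkey}(2) and (4), the unipotent vectors of $M$ form the space $D=e_1\cdots e_dM$. By Prop.~\ref{propkey}(3), $D\otimes_{\widehat{K'}}C=W$. The $\log\sigma_i$ are commuting nilpotent $\widehat{K'}$-linear operators on $D$. So the exponential in \eqref{eqexp} defines an automorphism of the $\OC$-module $D\otimes_{\widehat{K'}}\OC=W\otimes_C\OC$. By Lem.~\ref{lemorbit}, it carries $D$ onto the $G_{K'}$-invariants. Hence
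\[
(W\otimes_C\OC)^{G_{K'}}\otimes_{\widehat{K'}}\OC\isoto W\otimes_C\OC .
\]
By Galois descent along $\widehat{K'}/\hKi$, the space of $G_{K'}$-invariants is $\cH(W)\otimes_{\hKi}\widehat{K'}$.
\end{proof}

\begin{theorem}\label{thmSimpson}
The rules $\cH(W)=(W\otimes_C\OC)^{G_{\Ki}}$ and $\rH(W)=\cH(W)_f$ define rank-preserving tensor functors from $\Rep_{G_K}(C)$ to $\Rep_{\Gamma_K}(\hKi)$ and to $\Rep_{\Gamma_K}(\Ki)$, compatible with duals. The natural maps
\[
\cH(W)\otimes_{\hKi}\widehat{L_\infty}\to\cH_L(W_L),\qquad \rH(W)\otimes_{\Ki}L_\infty\to\rH_L(W_L)
\]
are isomorphisms. There is a functorial $\Gamma_K$-equivariant Higgs field $\cH(W)\to\cH(W)\otimes_K\widehat\Omega_K(-1)$, compatible with tensor products, duals and base change.
\end{theorem}

\begin{proof}
By Prop.~\ref{propH}, a basis of $\cH(W)$ is obtained from a basis of $W$ by an invertible matrix $P$ over $\OC$. If $g\mapsto A_g$ is the cocycle of $W$, then that of $\cH(W)$ is $g\mapsto P^{-1}A_g\,g(P)$, which is continuous.

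Suppose that $M$ is a semilinear representation of $\Gamma_K$ over $\hKi$. Since $(\OC)^{G_{\Ki}}=\hKi$, any equivariant isomorphism of $\OC$-modules $M\otimes\OC\simeq W\otimes\OC$ restricts to an isomorphism $M\simeq\cH(W)$. Apply this to the tensor product of two maps \eqref{eqcompH}, to the dual of \eqref{eqcompH}, and, over $L$, to the extension of \eqref{eqcompH} along $\OC\to\OC_L$. We obtain the compatibility of $\cH$ with tensor products, duals and base change. Prop.~\ref{propdecomp}, for $K$ and for $L$, transfers these statements to $\rH$.

The derivation $\gr^0\nabla\colon\OC\to\OC\otimes_K\widehat\Omega_K(-1)$ is $C$-linear, equivariant and integrable. The group $G_{\Ki}$ acts trivially on $\widehat\Omega_K(-1)$. So $1\otimes\gr^0\nabla$ restricts to a Higgs field on $\cH(W)$. The tensor isomorphism and the duality pairing are induced by multiplication in $\OC$, so they respect Higgs fields by the Leibniz rule. The base change map respects them because $\OC\to\OC_L$ commutes with $\gr^0\nabla$.
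\end{proof}

\subsection{Hodge--Tate rigidity}\label{subsecHT}

\begin{lemma}\label{leminv}
Let $(R,R_L)$ be $(\Ki,L_\infty)$ or $(\Ki((t)),L_\infty((t)))$, and let $Y\in\Rep_{\Gamma_K}(R)$. Then $\dim_KY^{\Gamma_K}\le\dim_RY$, and
\[
Y^{\Gamma_K}\otimes_KL\isoto(Y\otimes_RR_L)^{\Gamma_L}.
\]
\end{lemma}

\begin{proof}
The groups $\Gamma_L\subset\Gamma_K$ are open in $\Zp^\times$, so $\Ki\cap L$ is finite Galois over $K$. By Galois descent we may replace $K$ with $\Ki\cap L$. Then $\Gamma_L=\Gamma_K$ and $L_\infty=\Ki\otimes_KL$.

No nonzero power of $\chi$ has finite order, so $R^{\Gamma_K}=K$ and $R_L^{\Gamma_L}=L$. Invariant vectors of $Y$ that are independent over $K$ are independent over the field $R$: a shortest relation, scaled to have one coefficient $1$, would have invariant coefficients. So a $K$-basis $y_1,\dots,y_a$ of $Y^{\Gamma_K}$ extends to an $R$-basis $y_1,\dots,y_r$ of $Y$.

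Let $\sum_hy_h\otimes z_h\in Y\otimes_RR_L$ be invariant. A $K$-linear form $\lambda\colon L\to K$ extends to $1\otimes\lambda\colon L_\infty\to\Ki$, and then coefficientwise to an equivariant $R$-linear map $\lambda\colon R_L\to R$. The vector $\sum_h\lambda(z_h)y_h$ is invariant, so $\lambda(z_h)=0$ for $h>a$. This holds for every $\lambda$, so $z_h=0$ for $h>a$. The remaining $z_h$ are then invariant, and lie in $L$.
\end{proof}

\begin{theorem}\label{thmHT}
For $W\in\Rep_{G_K}(C)$, we have $D_{\HT,K}(W)\otimes_KL\isoto D_{\HT,L}(W_L)$. Hence $W$ is Hodge--Tate if and only if $W_L$ is.
\end{theorem}

\begin{proof}
Invariant vectors are finite, so $D_{\HT,K}(W)=\bigoplus_j\rH(W(j))^{\Gamma_K}$, and likewise over $L$. Apply Thm.~\ref{thmSimpson} and Lem.~\ref{leminv} to each summand.
\end{proof}

\section{$p$-adic Riemann--Hilbert correspondence and de Rham rigidity}\label{secRH}

In this section we use Prop.~\ref{propkey}(2) to lift unipotent vectors and finite vectors modulo powers of $t$. The rest of Thm.~\ref{thmmain} and Thm.~\ref{thmrigid} then follows as in \S\ref{secSimpson}.

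\subsection{Lifting modulo powers of $t$}

\begin{prop}\label{propRHplus}
The ring $\cL$ is a complete discrete valuation ring with uniformizer $t$ and residue field $\hKi$. For $U\in\Rep_{G_K}(\Bdrp)$, the module $\cRH^+(U)=(U\otimes_{\Bdrp}\cA)^{G_{\Ki}}$ lies in $\Rep_{\Gamma_K}(\cL)$, and
\begin{equation}\label{eqcompRH}
\cRH^+(U)\otimes_{\cL}\cA\isoto U\otimes_{\Bdrp}\cA .
\end{equation}
\end{prop}

\begin{proof}
Put $\cN_s=(U\otimes\cA/t^s)^{G_{\Ki}}$, so that $\cRH^+(U)=\varprojlim_s\cN_s$.

\textbf{Step 1: the map $\cN_{s+1}\to\cN_s$ is onto.}
Put $M=(t^sU/t^{s+1}U)^{\Ht}$ and apply Prop.~\ref{propkey} to it, with $n=d$. By Prop.~\ref{propTS}(2), the sequence
\[
0\to M\to(U/t^{s+1})^{\Ht}\to(U/t^s)^{\Ht}\to0
\]
is exact. We can average over $\Gal(K'/\Ki)$, so it is enough to lift $G_{K'}$-invariants. By Lem.~\ref{lemorbit}, this means lifting a unipotent vector $x\in(U/t^s)^{\Ht}$ to a unipotent vector.

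We treat $i=1,\dots,d$ in turn. Let $y\in(U/t^{s+1})^{\Ht}$ be a lift of $x$ that is killed by a power of $\sigma_j-1$ for $1\le j<i$. For $k\gg0$, the vector $(\sigma_i-1)^ky$ lies in $M$. After increasing $k$, it lies in $\ker e_i$, by Prop.~\ref{propkey}(4). By Prop.~\ref{propkey}(2), it equals $(\sigma_i-1)^kz$ for a unique $z\in\ker e_i$. The $\sigma_j$ preserve $\ker e_i$ and commute with $\sigma_i$. So, by uniqueness, any power of $\sigma_j-1$ that kills $y$ also kills $z$. Thus $y-z$ is a lift of $x$ killed by a power of $\sigma_j-1$ for $1\le j\le i$.

\textbf{Step 2: passage to the limit.}
By Step 1, $\cRH^+(U)\to\cN_s$ is onto. Its kernel is $t^s\cRH^+(U)$, because $G_{\Ki}$ fixes $t$ and $U\otimes\cA$ has no $t$-torsion. So $\cRH^+(U)$ is $t$-adically complete, has no $t$-torsion, and reduces modulo $t$ to $\cH(U/t)$. For $U=\Bdrp$ this gives the assertion about $\cL$.

In general, lift a basis of $\cH(U/t)$ to $\cRH^+(U)$. By completeness and the absence of $t$-torsion, the lifts form an $\cL$-basis of $\cRH^+(U)$. For the same reasons and by Prop.~\ref{propH}, they form an $\cA$-basis of $U\otimes\cA$. The cocycle in this basis is continuous, as in the proof of Thm.~\ref{thmSimpson}.
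\end{proof}

\begin{prop}\label{propdecompdR}
Extension of scalars gives tensor equivalences
\[
\Rep_{\Gamma_K}(\Ki[[t]])\isoto\Rep_{\Gamma_K}(\cL),\qquad
\Rep_{\Gamma_K}(\Ki((t)))\isoto\Rep_{\Gamma_K}(\OLdr).
\]
The quasi-inverses are $\cN\mapsto\cN_{\mathrm{fin}}:=\varprojlim_s(\cN/t^s)_f$ and $\cN[1/t]\mapsto\cN_{\mathrm{fin}}[1/t]$.
\end{prop}

\begin{proof}
Let $\cN\in\Rep_{\Gamma_K}(\cL)$. We first show that $(\cN/t^{s+1})_f\to(\cN/t^s)_f$ is onto. Apply Prop.~\ref{propkey}, with $n=0$, to $M=t^s\cN/t^{s+1}\cN$. Let $x\in(\cN/t^s)_f$ and let $y\in\cN/t^{s+1}$ be any lift. For $m\gg0$, Lem.~\ref{lemfinite}(2) gives a monic $Q$ over $\cO_{K_0}$ with $Q(\delta_0)y\in M$. By Prop.~\ref{propkey}(2), we can change $y$ by an element of $\ker e_0$ so that $Q(\delta_0)y\in e_0M$. This space is $\delta_0$-stable and finite-dimensional over $K$. So $y$ is finite, by Lem.~\ref{lemfinite}(1).

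Since $g(t)=\chi(g)t$, a vector $x\in\cN/t^s$ is finite if and only if $tx\in\cN/t^{s+1}$ is finite. Together with the surjectivity, this gives $\cN_{\mathrm{fin}}/t^s=(\cN/t^s)_f$. Thus the $\Ki[[t]]$-module $\cN_{\mathrm{fin}}$ is $t$-adically complete and has no $t$-torsion. Lift a basis of $(\cN/t)_f$ to $\cN_{\mathrm{fin}}$. The lifts form a $\Ki[[t]]$-basis of $\cN_{\mathrm{fin}}$ and, by Prop.~\ref{propdecomp}, an $\cL$-basis of $\cN$. So $\cN_{\mathrm{fin}}$ is a continuous representation, and $\cN_{\mathrm{fin}}\otimes\cL\isoto\cN$.

If $\cN=Y\otimes_{\Ki[[t]]}\cL$, then $Y\subset\cN_{\mathrm{fin}}$ by Lem.~\ref{lemfinite}(3). The inclusion is an equality modulo $t$, hence an equality. This proves the first equivalence.

For the second, note that $(t^k\cN)_{\mathrm{fin}}=t^k\cN_{\mathrm{fin}}$ for $k\in\Z$. Any morphism $\cN[1/t]\to\cN'[1/t]$ sends $\cN$ into some $t^k\cN'$. So $\cN_{\mathrm{fin}}[1/t]$ is independent of the lattice and functorial in $\cN[1/t]$, and we can invert $t$ in the first equivalence.
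\end{proof}

\begin{remark}\label{remtop}
The choices in Convention~\ref{convtop} do not affect the categories. By Lem.~\ref{lemTate}, the unipotent vectors of $E$ are fixed by $\sigma_1,\dots,\sigma_d$. So those of $\Bs^{\Ht}$ are killed by each $(\sigma_i-1)^s$. By Lem.~\ref{lemorbit}, $\cL/t^s$ therefore lies in a finitely generated $\Bs$-submodule of $\cA/t^s$, and its topology does not depend on the coordinates. For $\Ki[[t]]$ one could instead use the coefficientwise $p$-adic topology. In either case, the proof of Lem.~\ref{lemfinite}(3) shows that a continuous cocycle takes its values modulo $t^s$ in a finite-dimensional $K$-vector space, where the two topologies agree.
\end{remark}

\subsection{The Riemann--Hilbert correspondence}

\begin{theorem}\label{thmRH}
The rule $\cRH(W)=(W\otimes_{\Bdr}\OBdr)^{G_{\Ki}}$ and its decompletion $\rRH(W)$ define rank-preserving tensor functors from $\Rep_{G_K}(\Bdr)$ to $\Rep_{\Gamma_K}(\OLdr)$ and to $\Rep_{\Gamma_K}(\Ki((t)))$, compatible with duals. The natural maps
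\[
\cRH(W)\otimes_{\OLdr}\cO\mathbf L_{\dR,L}\to\cRH_L(W_L),\qquad
\rRH(W)\otimes_{\Ki((t))}L_\infty((t))\to\rRH_L(W_L)
\]
are isomorphisms. The module $\cRH(W)$ has a functorial $\Gamma_K$-equivariant integrable connection. A stable lattice $U\subset W$ gives a $\Gamma_K$-stable filtration $\Fil^j\cRH(W)=t^j\cRH^+(U)$, functorial in $(W,U)$ and satisfying Griffiths transversality. The connection and the filtration are compatible with tensor products, duals and base change.
\end{theorem}

\begin{proof}
Choose a stable lattice $U$. Then $\cRH(W)=\cRH^+(U)[1/t]$, which is continuous and has the rank of $W$ by Prop.~\ref{propRHplus}. Take $G_{\Ki}$-invariants in the tensor product of two isomorphisms \eqref{eqcompRH}, and in the dual of \eqref{eqcompRH}. Take $G_{L_\infty}$-invariants in the extension of \eqref{eqcompRH} along $\cA\to\cA_L$. We get
\begin{gather*}
\cRH^+(U_1)\otimes_{\cL}\cRH^+(U_2)\simeq\cRH^+(U_1\otimes U_2),\qquad
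\cRH^+(U)^\vee\simeq\cRH^+(U^\vee),\\
\cRH^+(U)\otimes_{\cL}\cL_L\simeq\cRH_L^+(U_L).
\end{gather*}
Inverting $t$ gives the assertions about $\cRH$ and its filtration. Prop.~\ref{propdecompdR}, for $K$ and for $L$, transfers them to $\rRH$.

The connection is the restriction of $1\otimes\nabla$ to the invariants. It inherits equivariance, integrability and transversality from $\nabla$. It is compatible with tensor products and duals by the Leibniz rule, and with base change by \S\ref{subsecmodules}.
\end{proof}

\begin{remark}\label{remlattice}
A lattice in $W$ is needed to define the filtration. Suppose that $\chi=\eta^2$ for a character $\eta\colon G_K\to\Zp^\times$, as happens when $p>2$ and $\mu_p\subset K$. Then $W=\Bdr(\eta)$ satisfies $W^{\otimes2}\simeq\Bdr$. This isomorphism sends the square of any lattice in $\cRH(W)$ to $t^k\cL$ with $k$ odd. So no lattice filtration depending on $W$ alone is compatible with tensor products.
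\end{remark}

\subsection{de Rham rigidity}\label{subsecdR}

\begin{theorem}\label{thmdR}
For $W\in\Rep_{G_K}(\Bdr)$, the space $D_{\dR,K}(W)$ is finite-dimensional over $K$, and $D_{\dR,K}(W)\otimes_KL\isoto D_{\dR,L}(W_L)$. Hence $W$ is de Rham if and only if $W_L$ is.
\end{theorem}

\begin{proof}
An invariant vector of $\cRH(W)$ lies in some stable lattice and is finite modulo every power of $t$. So $D_{\dR,K}(W)=\rRH(W)^{\Gamma_K}$, and likewise over $L$. Apply Thm.~\ref{thmRH} and Lem.~\ref{leminv}.
\end{proof}

Thm.~\ref{thmrigid} is the case $W=V\otimes C$ of Thm.~\ref{thmHT} together with the case $W=V\otimes\Bdr$ of Thm.~\ref{thmdR}.

\begin{remark}\label{remnc}
We check that $D=D_{\dR,K}(W)$ agrees with Brinon's space $(W\otimes\OBdrp[1/t])^{G_K}$, which it clearly contains. As $D$ is finite-dimensional, it lies in $U\otimes\cA$ for some lattice $U\subset W$. It is stable under $\nabla$, hence under the operators $t^{-1}\partial/\partial V_i$. By Taylor's formula, the coefficient of $\uV^\beta$ in any element of $D$ therefore lies in $t^{|\beta|}U$. So $D\subset U\otimes\Bdrp[[t\uV]]=U\otimes\OBdrp$.
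\end{remark}

\end{document}
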